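\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{emp}[thm]{}
\newcommand{\cB}{\mathcal B}
\newcommand{\sB}{\mathfrak B}
\newcommand{\cU}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\U}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\id}{id}
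\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Unit Vectors, Inner Perturbations and Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By a theorem of Skeide, every strongly full $W^*$-correspondence is the multiplicity correspondence of a unital endomorphism. We determine, in the separable case, when the endomorphism can be chosen to be a shift in the sense of Powers. Over a factor that is not of type III$_0$, this is possible for every noninvertible correspondence. In fact, a generic inner perturbation of any nonsurjective unital endomorphism of such a factor is a shift. In type III$_0$ the statement fails, already for index $2$, and we identify the exceptions in terms of the continuous core. Dually, we determine which correspondences have a faithful nondegenerate representation whose gauge invariant part is irreducible.
\end{abstract}

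\section{Introduction}

Let $F$ be a strongly full $W^*$-module over a $W^*$-algebra $\cB$. A unital normal endomorphism $\vt$ of the algebra $\sB^a(F)$ of adjointable operators has a \emph{multiplicity correspondence} $E$ over $\cB$, determined by
\begin{equation}\label{mult}
F=F\odot E,\qquad\qquad\vt(a)=a\odot\id_E.
\end{equation}
Skeide \cite[Theorem 6.3]{Ske09} proved that every strongly full $W^*$-correspondence arises in this way. His theorem gives no control over the dynamics of $\vt$. The \hl{tail algebra} $\bigcap_n\vt^n(\sB^a(F))$, which contains all fixed points, may be large. Following Powers \cite{Pow88}, we call $\vt$ a \hl{shift} if its tail algebra is $\C\U$.

\medskip\noindent
\textbf{Problem 1.} Decide which $W^*$-correspondences are multiplicity correspondences of shifts.

\medskip
Under the commutant, endomorphisms turn into representations $(\pi,\eta)$, and Problem 1 turns into the following refinement of \cite[Theorem 8.2]{Ske09}.

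\medskip\noindent
\textbf{Problem 2.} Decide which $W^*$-correspondences have a faithful normal nondegenerate representation in which the operators $\eta(x_1)\cdots\eta(x_n)\eta(y_n)^*\cdots\eta(y_1)^*$ act irreducibly.

\medskip
We solve both problems for countably generated correspondences over $W^*$-algebras with separable predual. Without separability, even $\cB\oplus\cB$ over a II$_1$ factor need not come from a shift (Example \ref{nonsep}).

The answer involves three notions. We say $E$ is \emph{directed} if, for all nonzero central projections $p,q\in\cB$, there is $n$ such that the left actions on $E^{\odot n}p$ and on $E^{\odot n}q$ have nonorthogonal supports. A \emph{sink} is a minimal central projection $p$ such that $Ep=pEp$ is a Morita equivalence over the factor $\cB p$. We say $E$ is \emph{dephasing} if, for every normal functional $\om$ on $M_\infty(\cB)$, the norm of $\om\circ\AB{x,\bullet\,y}$ can be made arbitrarily small by the choice of $n$ and of two unit vectors $x,y\in M_\infty(E^{\odot n})$. For strongly full $E$ our results are these.

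\begin{itemize}
\item
$E$ comes from a shift if and only if it is directed and either is dephasing or has a sink of type I (Theorem \ref{main}). In the dephasing case, a generic solution of \eqref{mult} on the free module is a shift.
\item
If $\cB$ is of type I, then $E$ comes from a shift if and only if it is directed (Theorem \ref{typeI}).
\item
If $\cB$ is a factor of type II or III$_\lambda$ with $0<\lambda\le1$, then $E$ comes from a shift if and only if it is not a Morita equivalence. If $\cB$ is a factor of type III$_0$, then the exceptions are the \emph{smooth coverings}: the endomorphism extends to the continuous core, and all its powers map onto one and the same direct summand (Theorem \ref{factor} and Corollary \ref{factorcor}). Noninvertible smooth coverings exist (Example \ref{IIIzero}).
\item
If $\rho$ is a nonsurjective unital normal endomorphism of a factor not of type III$_0$, then $\Ad u\circ\rho$ is a shift for a dense $G_\delta$ set of unitaries $u$ (Corollary \ref{pert}).
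\end{itemize}

For algebras that are neither factors nor of type I, we do not reduce dephasing to a structural condition. We do not treat $C^*$-correspondences.

\medskip
Skeide's existence theorem has been extended to $\sigma$-unital $C^*$-algebras and to continuous time in \cite{Ske09a,Ske16}. For $\cB=\C$, shifts of every multiplicity go back to Powers \cite{Pow88}. Their relation to representations of Cuntz algebras that are irreducible on the gauge invariant subalgebra is due to Laca \cite{Lac93} and to Bratteli, Jorgensen and Price \cite{BJP96}. Liebscher \cite{Lie09} solved the continuous time version of Problem 1 for $\cB=\C$. For shifts on other factors see, for instance, \cite{Pow88,BY90,Flo03}. The closest results on perturbations that we know concern ergodicity, which is weaker than being a shift. Marrakchi and Vaes \cite{MV24} proved that a generic inner perturbation of an aperiodic automorphism of a II$_1$ factor is ergodic, and Isono \cite{Iso25} obtained ergodic perturbations of state preserving aperiodic automorphisms in type III$_1$. Entropy and ergodicity of inner perturbations of finite index endomorphisms of II$_1$ factors are studied in \cite{Ent26}. We assume nothing about the index, about relative commutants, about conditional expectations, or about invariant states.

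Like \cite{MV24}, we use upper semicontinuity and Baire's theorem. Density is obtained by changing the endomorphism at one level of a high tower, in the spirit of Connes \cite{Con75}. The difficulty is that a single unitary must then deal with all pairs of levels at once. A Hahn--Banach argument in the commutant produces that unitary. When dephasing fails, Haagerup's noncommutative Grothendieck inequality produces a gap in a modular spectrum, and the structure results follow from that gap.

\medskip
Section \ref{pre} reduces Problem 1 to inner perturbations and deals with sinks. Section \ref{deph} introduces dephasing, and Section \ref{conv} contains the Hahn--Banach argument. The general criterion is proved in Section \ref{gen}. Section \ref{lac} analyses the failure of dephasing, and Section \ref{fac} applies this to algebras of type I and to factors. Section \ref{fin} shows that on II$_1$ factors no amplification is needed. Problem 2 is solved in Section \ref{rep}, and Section \ref{exs} contains the examples.

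\medskip\noindent
\textbf{Conventions and quoted results.}

\begin{emp}
Unless stated otherwise, $W^*$-algebras have separable predual and endomorphisms are unital and normal. Tensor products and direct sums are taken in the $W^*$-sense. No countability is assumed of the module $F$ in Problem 1. The unitary group $\cU(M)$ carries the strong topology, in which it is Polish. Inner products are linear on the right. We write $\om_{\xi,\eta}=\AB{\xi,\bullet\,\eta}$ and $\om_\xi=\om_{\xi,\xi}$. Positive normal functionals $\vp$ and $\vp(v^*\bullet v)$ are \hl{equivalent} if $v$ is a partial isometry whose initial projection is the support of $\vp$.
\end{emp}

\begin{emp}\label{tail}
Let $\rho$ be an endomorphism of $M$ with tail algebra $T$. By weak compactness of unit balls, $\norm{\om\circ\rho^n}$ decreases to $\norm{\om|_T}$ for every $\om\in M_*$. So $\rho$ is a shift if and only if $\norm{\om\circ\rho^n}\to0$ for all selfadjoint $\om\in M_*$ with $\om(\U)=0$; compare Arveson \cite{Arv97}.
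\end{emp}

\begin{emp}\label{pinf}
Let $P$ be a properly infinite von Neumann algebra on a separable Hilbert space $K$. Every isometry $v\in P$ is a strong limit of unitaries. (Choose projections $p_n\uparrow\U$ with $\U-p_n\sim\U$ and extend $vp_n$.) If $\xi,\eta\in K$ induce the same functional on $P'$, then $\eta=x\xi$ for a partial isometry $x\in P$ with $x^*x\xi=\xi$. For isometries $s_1,s_2\in P$ with orthogonal ranges, the isometry $s_1x+s_2(\U-x^*x)$ sends $\xi$ to $s_1\eta$. Hence $\eta\in\overline{\cU(P)\xi}$.

As a $P'$-module, $K$ is faithful and of infinite multiplicity, so it contains the standard representation. By the Powers--St{\o}rmer inequality, every $\Omega\in(P')_*^+$ is therefore induced by a vector $\zeta_\Omega$, in such a way that $\norm{\zeta_\Omega-\zeta_{\Omega'}}^2\le\norm{\Omega-\Omega'}$. Altogether,
\begin{equation}\label{bures}
\inf_{w\in\cU(P)}\norm{\eta-w\xi}^2\le\norm{(\om_\xi-\om_\eta)|_{P'}}\qquad(\xi,\eta\in K).
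\end{equation}
\end{emp}

\begin{emp}\label{spec}
Let $\psi$ be a faithful normal state on $Q$ with centralizer $P$. For $k\in\Z$ let $X_k$ be the spectral subspace of the modular group $\sigma^\psi$ for $[k-1,k+1]$. It is a $\sigma$-weakly closed $P$-bimodule, and $X_k^*=X_{-k}$. We choose the sign so that
\[
\psi(yy^*)\le e^{1-k}\psi(y^*y)\qquad(y\in X_k).
\]
The contractions with compact spectrum are $\sigma$-weakly dense in the unit ball. By a translation invariant smooth partition of unity, each of them is a finite sum $\sum y_k$ with $y_k\in X_k$ and $\norm{y_k}\le C_0$, an absolute constant.

For an integer $R\ge2$ we call $\psi$ \hl{$R$-lacunary} if every element with spectrum in $[-R,R]$ lies in $P$. Then $X_k\subset P$ for $|k|<R$, and $X_k^*X_k$ and $X_kX_k^*$ lie in $P$ for all $k$. In particular, $X_k$ contains the partial isometry from the polar decomposition of each of its elements. A nonfaithful state is called $R$-lacunary if it is so on the corner given by its support.
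\end{emp}

\begin{emp}\label{quoted}
The \hl{core} $\wt M$ of $M$ is the crossed product by a modular group. It carries the dual action $\theta$ and a trace $\tau$ with $\tau\circ\theta_s=e^{-s}\tau$, and $\wt M^\theta=M$. If $M$ is a factor, then $\theta$ is ergodic on the center of $\wt M$. In Sections \ref{lac} and \ref{fac} we use the following results. For (a)--(d) see also \cite[Chapters IX and XII]{Tak03}.
\begin{enumerate}
\item[(a)]
\cite{Con73,CT77} A factor $M$ of type III$_\lambda$, $0\le\lambda<1$, has a discrete decomposition $M_0\rtimes\Z$. The dual weight $\Phi$ has centralizer $M_0$ and is semifinite on it. Every normal state of $M$ is equivalent to $\Phi(h\,\bullet)$ for some positive $h$ affiliated with $M_0$. If $\lambda>0$, then $M_0$ is a II$_\infty$ factor and the generator of $\Z$ scales its trace by $\lambda$. If $\lambda=0$ and $R$ is given, the decomposition can be chosen so that the spectrum of $\sigma^\Phi$ meets $[-R,R]$ only in $0$.
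\item[(b)]
\cite{CS78} On a factor of type III$_1$, the unitary orbit of each normal state is norm dense in the normal states.
\item[(c)]
\cite{Con80} A modular group of a von Neumann algebra $Q\subset\sB(K)$ is implemented by a continuous one-parameter unitary group on $K$. If $D_t$ is any such group, then $D_{-t}$ implements a modular group of $Q'$.
\item[(d)]
\cite{CT77} If a flow $\theta$ on $N$ satisfies $\tau\circ\theta_s=e^{-s}\tau$ for a faithful normal semifinite trace, then $N$ is generated by $N^\theta$ and a one-parameter unitary group.
\item[(e)]
\cite[Proposition 2.3]{Haa85} For a bounded, separately normal bilinear form $V$ on $Q$ there are normal states $f_1,\dots,f_4$ with
\[
|V(x,y)|^2\le\norm V^2\bigl(f_1(x^*x)+f_2(xx^*)\bigr)\bigl(f_3(y^*y)+f_4(yy^*)\bigr).
\]
So their average $f$ satisfies $|V(y^*,y)|\le2\norm Vf(y^*y+yy^*)$.
\end{enumerate}
\end{emp}

\section{Prerequisites on shifts}\label{pre}

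Up to Section \ref{fac}, $E$ is a countably generated strongly full $W^*$-correspondence over $\cB$. A \hl{solution} is a strongly full $W^*$-module $F$ together with an identification \eqref{mult}.

\begin{lem}\label{count}
If a solution $\vt$ has only scalar fixed points, then $F$ is countably generated.
\end{lem}

\begin{proof}
Call a projection $f\in\sB^a(F)$ small if $fF$ is countably generated. Then $fF$ is a direct summand of $\cB^\infty$, so $fF\odot E$ is one of $E^\infty$, and $\vt(f)$ is small. Let $\vp$ be a faithful normal state of $\cB$ and let $y\in F$. The small projections increase to $\U$ and are closed under countable suprema. So $\vp(\AB{y,\vt(g)y})$ attains the value $\vp(\AB{y,y})$ at some small $g$, and then $\vt(g)y=y$. It follows that every small projection lies under $\vt(g)$ for a small $g$. We can therefore choose an increasing sequence of nonzero small projections with $\vt(f_n)\le f_{n+1}$ and $f_n\le\vt(f_{n+1})$. Its supremum is small and fixed, hence equal to $\U$.
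\end{proof}

If $F$ is countably generated and strongly full, then $F^\infty\cong\cB^\infty$, by comparison of properly infinite projections in the linking algebra. In particular, $\cB^\infty\odot E=E^\infty\cong\cB^\infty$. We fix such an isomorphism. It gives an endomorphism $\rho$ of
\[
M:=\sB^a(\cB^\infty)=M_\infty(\cB)=\cB\mathbin{\bar\otimes}\sB(\ell^2).
\]
The solutions on $\cB^\infty$ are the \hl{inner perturbations} $\rho_u:=\Ad u\circ\rho$ with $u\in\cU(M)$. The amplification $\vt\otimes\id_{\sB(\ell^2)}$ of any countably generated solution is conjugate to one of them. Note that $\rho_u^n=\Ad\bigl(u\rho(u)\cdots\rho^{n-1}(u)\bigr)\circ\rho^n$. For this reason, directedness, sinks, dephasing and smooth coverings, as defined below, are unaffected by inner perturbations. We attribute them to $E$ and to $\rho$ alike.

Every endomorphism $\rho$ of a properly infinite algebra $M$ occurs in this way. (Take $\cB=M$ and $E={}_\rho M$, that is, $M$ with left action through $\rho$.) We let $M$ act standardly on a Hilbert space $H$.

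For a central projection $p$, let $p^{(n)}$ be the support of the homomorphism $a\mapsto\rho^n(a)p$. It is a central projection, and it is nonzero if $p$ is. The map $p\mapsto p^{(n)}$ is monotone and $(p^{(m)})^{(n)}=p^{(m+n)}$. Under the identification of the centers of $M$ and $\cB$, the projection $p^{(n)}$ is the support of the left action on $E^{\odot n}p$. It may be computed from any solution.

\begin{defi}
$E$ is \hl{directed} if for all nonzero central projections $p,q$ there is $n$ with $p^{(n)}q^{(n)}\ne0$. A \hl{sink} is a minimal central projection $p$ with $p^{(1)}=p$ and $\rho(M)p=Mp$. Its \hl{type} is that of $Mp$.
\end{defi}

\begin{lem}\label{sink}
Suppose $E$ is directed and $\rho^n(M)z=Mz$ for a nonzero central projection $z$ and all $n$. Then $E$ has a sink.
\end{lem}

\begin{proof}
The map $\beta_n\colon a\mapsto\rho^n(a)z$ is an isomorphism $Mz^{(n)}\to Mz$, and $q^{(n)}=\beta_n^{-1}(q)$ for central $q\le z$. So directedness forces $z$, and with it every $z^{(n)}$, to be minimal in the center. Applied to $z$ and $z^{(1)}$, it gives $n$ with $z^{(n)}=z^{(n+1)}=:p$. On $Mp$ the map $a\mapsto\rho(a)p$ equals $\beta_n^{-1}\circ\beta_{n+1}$, so it is onto.
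\end{proof}

\begin{prop}\label{sinkshift}
If $E$ is directed and has a sink of type {\rm I}, then $E$ comes from a shift.
\end{prop}

\begin{proof}
Let $p$ be the sink. Automorphisms of $Mp$ are inner, so after a perturbation $\rho(a)p=ap$ for all $a$. Let $e\le p$ be a minimal projection. Then $\rho^n(e)$ increases to a projection $f$ with $\rho(f)=f$. For a nonzero central projection $q$ there is $n$ with $p\le q^{(n)}$, and then $\rho^n(e)q\ne0$. So $f$ has central support $\U$, and $\rho|_{fMf}$ is a solution on $f\cB^\infty$. If $a$ is in its tail algebra, then $\rho^n(e)a\rho^n(e)\in\rho^n(eMe)=\C\rho^n(e)$ for all $n$. Hence $a\in\C f$.
\end{proof}

\section{Unit vectors and dephasing}\label{deph}

The correspondence $M_\infty(E^{\odot n})$ over $M$ is isomorphic to ${}_{\rho^n}M$; see the proof of \cite[Theorem 5.12]{Ske09}. Its unit vectors are the isometries of $M$, and $\AB{v,aw}=v^*\rho^n(a)w$.

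\begin{defi}
For $\om\in M_*$ put
\[
\delta(\om):=\inf\bigl\{\norm{\om(v^*\rho^n(\bullet)w)}\colon n\ge0,\ v,w\in\cU(M)\bigr\}.
\]
$E$ is \hl{dephasing} if $\delta=0$.
\end{defi}

The function $\delta$ is homogeneous and $1$-Lipschitz. By \ref{pinf}, we may allow isometries $v,w$ in the infimum, and $\delta(\om_{\xi,\eta})$ depends only on $\om_\xi|_{M'}$ and $\om_\eta|_{M'}$. In particular, $\delta(\om)=\delta(|\om|)$, and $\delta$ agrees on equivalent functionals.

\begin{lem}\label{delta}
\begin{enumerate}
\item[\rm(i)]
If $\vp=\sum_i\vp_i$ with $\vp_i\in M_*^+$ having orthogonal supports, then $\delta(\vp)\le\sum_i\delta(\vp_i)$.
\item[\rm(ii)]
If $E$ is not dephasing, then the supremum of $\delta$ over the normal states is $1$.
\item[\rm(iii)]
If some $\rho^n(M)'\cap M$ contains a projection $f$ such that $f$ and $\U-f$ have central support $\U$ in $M$, then $E$ is dephasing.
\end{enumerate}
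\end{lem}

\begin{proof}
(i) By continuity we may assume the sum is finite. Choose unitaries $v_i,w_i$ that nearly realize $\delta(\vp_i)$. The norms decrease with $n$, so one $n$ serves for all $i$. Choose projections $p_i$ with sum $\U$ that dominate the supports, and isometries $s_i$ with orthogonal ranges. The isometries $v=\sum\rho^n(s_i)v_ip_i$ and $w=\sum\rho^n(s_i)w_ip_i$ satisfy $\vp(v^*\rho^n(a)w)=\sum\vp_i(v_i^*\rho^n(s_i^*as_i)w_i)$.

(ii) Let $\delta(\om)>0$. Every $\om'=\om(v^*\rho^n(\bullet)w)$ satisfies $\delta(\om')\ge\delta(\om)$, and $\norm{\om'}$ can be made arbitrarily close to $\delta(\om)$. Take the states $|\om'|/\norm{\om'}$.

(iii) Both projections are properly infinite, because they commute with $\rho^n(M)$. So they are the range projections of isometries $v,w$, and $v^*\rho^n(M)w=0$.
\end{proof}

Let $\Phi$ be a faithful normal semifinite trace on $M=M_0$, or a weight as in \ref{quoted}(a). For a nonzero projection $p\in M_0$ of finite weight, we call $\Phi_p:=\Phi(p\bullet p)/\Phi(p)$ a \hl{flat} state.

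\begin{lem}\label{flat}
Let $e\in M_0$ be a projection with central support $\U$ in $M_0$. Then $\delta(\vp)\le\sup_{p\le e}\delta(\Phi_p)$ for every normal state $\vp$. The same holds for states of a semifinite direct summand of $M$, with $\Phi$ a trace on that summand.
\end{lem}

\begin{proof}
Up to equivalence, $\vp=\Phi(h\,\bullet)$. Approximate $h$ by step functions. Every projection of $M_0$ is an orthogonal sum of projections that are equivalent in $M_0$ to subprojections of $e$. Now apply Lemma \ref{delta}(i).
\end{proof}

\section{Convexity in the commutant}\label{conv}

In the definition of $\delta$ the two unitaries are independent. We shall need the case where one is determined by the other. For $k\ge0$ and $\om\in M_*$ put
\[
d_k(\om):=\inf\bigl\{\norm{\om(w^*\rho^n(\bullet)\rho^k(w))}\colon n\ge0,\ w\in\cU(M)\bigr\}.
\]
These functions are homogeneous and $1$-Lipschitz. Fix isometries $s_1,s_2\in M$ with $s_1s_1^*+s_2s_2^*=\U$.

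\begin{lem}\label{subadd}
Let $E$ be dephasing and put $\om_{ij}:=\om(s_i\bullet\rho^k(s_j)^*)$. Then $d_k(\om)\le d_k(\om_{11})+d_k(\om_{22})$.
\end{lem}

\begin{proof}
For unitaries $w_1,w_2$ and $n\ge0$ put $c_{ij}=\norm{\om_{ij}(w_i^*\rho^n(\bullet)\rho^k(w_j))}$. Given $\ve>0$, choose them so that $c_{ii}<d_k(\om_{ii})+\ve$ for $i=1,2$. None of the four numbers increases if we multiply the $w_i$ from the left by unitaries of $\rho^n(M)$ and then increase $n$.

Let $\om'=\om_{12}(w_1^*\rho^{n+k}(\bullet)\rho^k(w_2))$. Choose unitaries $x,y$ and $l$ with $\norm{\om'(x^*\rho^l(\bullet)y)}<\ve$. Replacing $(w_1,w_2,n)$ with $(\rho^{n+k}(x)w_1,\rho^n(y)w_2,n+k+l)$ achieves $c_{12}<\ve$. In the same way we then achieve $c_{21}<\ve$. The unitary $w=\sum_i\rho^n(s_i)w_is_i^*$ satisfies
\[
\om\bigl(w^*\rho^n(a)\rho^k(w)\bigr)=\sum_{i,j}\om_{ij}\bigl(w_i^*\rho^n(s_i^*a\rho^k(s_j))\rho^k(w_j)\bigr).
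\]
Hence $d_k(\om)\le d_k(\om_{11})+d_k(\om_{22})+4\ve$.
\end{proof}

\begin{lem}\label{HB}
Let $\pi$ be a normal unital representation of $M$ on a separable Hilbert space $K$. Let $q\colon K\to[0,\infty)$ be continuous, invariant under $\pi(\cU(M))$, and such that
\[
q(t\zeta)=t^2q(\zeta)\quad(t\ge0),\qquad q\bigl(\pi(s_1)\zeta_1+\pi(s_2)\zeta_2\bigr)\le q(\zeta_1)+q(\zeta_2).
\]
Call a selfadjoint $y\in\pi(M)'$ a minorant if $\AB{\zeta,y\zeta}\le q(\zeta)$ for all $\zeta$. Then $q(\zeta)$ is the supremum of $\AB{\zeta,y\zeta}$ over all minorants.
\end{lem}

\begin{proof}
By \ref{pinf}, $q(\zeta)$ depends only on the functional that $\zeta$ induces on $\pi(M)'$, and so $q$ defines a continuous function on $(\pi(M)')_*^+$. The vector $\pi(s_1)\zeta_1+\pi(s_2)\zeta_2$ induces the sum of the functionals of $\zeta_1$ and $\zeta_2$. So that function is sublinear. Extended by $+\infty$, it is a lower semicontinuous sublinear function on the selfadjoint part of the predual. By the Hahn--Banach theorem it is the supremum of the continuous linear functionals below it.
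\end{proof}

\begin{prop}\label{dzero}
If $E$ is directed and dephasing, then $d_0(\om)=0$ for all selfadjoint $\om$ with $\om(\U)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{subadd}, we may apply Lemma \ref{HB} to $\pi(a)=a\oplus a$ on $H\oplus H$ and $q(\xi,\eta)=d_0(\om_\xi-\om_\eta)$. Let $y=(y_{ij})\in M_2(M')$ be a minorant, and let $t_i$ be the maximum of the spectrum of $y_{ii}$. We claim that $t_1+t_2\le0$.

Let $e_i\in M'$ be the spectral projection of $y_{ii}$ for $[t_i-\ve,t_i]$, and let $p_i$ be its central support. The representation $a\mapsto\rho^n(a)e_i$ has support $p_i^{(n)}$. By directedness, for some $n$ these two representations are not disjoint. So there are unit vectors $\xi_i\in e_iH$ with $\om_{\xi_1}\circ\rho^n=\om_{\xi_2}\circ\rho^n$. Then $q(\xi_1,\pm\xi_2)=0$. Averaging over the sign gives $t_1+t_2-2\ve\le0$, and the claim follows.

Write the Jordan decomposition of $\om$ as $\om_\xi-\om_\eta$. Then $\norm\xi=\norm\eta$. The supports are orthogonal in $M$, so $\AB{\xi,y_{12}\eta}=0$. For $\zeta=(\xi,\eta)$ we get $\AB{\zeta,y\zeta}\le(t_1+t_2)\norm\xi^2\le0$. Hence $d_0(\om)=q(\zeta)=0$.
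\end{proof}

\begin{prop}\label{dk}
If $E$ is dephasing, then $d_k=0$ for all $k\ge1$.
\end{prop}

\begin{proof}
Suppose $d_k(\om)>0$. Every $\om'=\om(w^*\rho^n(\bullet)\rho^k(w))$ satisfies $d_k(\om')\ge d_k(\om)$. So, as in Lemma \ref{delta}(ii), there are unit vectors $\xi_0,\eta_0$ with $d_k(\om_{\xi_0,\eta_0})>\frac34$. Apply Lemma \ref{HB} to $\pi(a)=a\oplus\rho^k(a)$ and $q(\xi,\eta)=d_k(\om_{\xi,\eta})$. We obtain a minorant whose spectral subspace $K_0$ for $[\frac38,\infty)$ is nonzero. For $(\xi,\eta)\in K_0$,
\begin{equation}\label{K0}
\tfrac38\bigl(\norm\xi^2+\norm\eta^2\bigr)\le d_k(\om_{\xi,\eta})\le\norm\xi\,\norm\eta.
\end{equation}
In particular $\norm\eta\le\frac83\norm\xi$. So the first components of $K_0$ form a nonzero closed $M$-invariant subspace $eH$, with $e\in M'$.

If $\rho^n(M)e=Me$ for all $n$, then $\delta(\om_\xi)=1$ for every unit vector $\xi\in eH$. This is excluded, so $\rho^{n+1}(M)e\ne\rho^n(M)e$ for some $n$. Choose a nonzero selfadjoint normal functional on $(\rho^{n+1}(M)e)'$ that vanishes on $(\rho^n(M)e)'$. After normalization, its two Jordan parts are induced by unit vectors $\xi,\xi'\in eH$. Their supports $f,f'$ are orthogonal and commute with $\rho^{n+1}(M)$. The two parts agree on $(\rho^n(M)e)'$, so by \ref{pinf} we have $\xi'=\lim_j\rho^n(w_j)\xi$ for some $w_j\in\cU(M)$.

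Choose $\eta$ with $(\xi,\eta)\in K_0$. Since $k\ge1$, the unitary $\rho^{n+k}(w_j)$ lies in $\rho^{n+1}(M)$. Using $\rho^n(w_j)$ in the definition of $d_k$, we find
\[
d_k(\om_{\xi,\eta})\le\lim_j\norm{\AB{\rho^n(w_j)\xi,\rho^{n+1}(\bullet)\eta}}=\norm{\om_{\xi',\eta}\circ\rho^{n+1}}\le\norm{f'\eta}.
\]
Also $d_k(\om_{\xi,\eta})\le\norm{\om_{\xi,\eta}\circ\rho^{n+1}}\le\norm{f\eta}$. Therefore $d_k(\om_{\xi,\eta})\le\norm\eta/\sqrt2$. But \eqref{K0} gives $\eta\ne0$ and $d_k(\om_{\xi,\eta})\ge\frac34\norm\eta$, a contradiction.
\end{proof}

\begin{cor}\label{all}
Let $E$ be directed and dephasing, let $\om\in M_*$ be selfadjoint with $\om(\U)=0$, and let $N\ge1$ and $\ve>0$. Then there are $w\in\cU(M)$ and $n>N$ with
\[
\norm{\om(\rho^i(w)^*\rho^n(\bullet)\rho^j(w))}<\ve\qquad(1\le i,j\le N).
\]
\end{cor}

\begin{proof}
As $\om$ is selfadjoint, it suffices to treat the pairs $i\le j$. We do this one pair at a time. Given the current $w$ and $n$, put $\om'=\om(\rho^i(w)^*\rho^{n+i}(\bullet)\rho^j(w))$. If $i=j$, then $\om'$ is selfadjoint and vanishes at $\U$. By the two propositions, there are $x\in\cU(M)$ and $l$ with $\norm{\om'(x^*\rho^l(\bullet)\rho^{j-i}(x))}<\ve$. Replace $(w,n)$ with $(\rho^n(x)w,n+i+l)$. This gives the estimate for $(i,j)$ and increases none of the other norms.
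\end{proof}

\section{Shifts: General case}\label{gen}

\begin{thm}\label{main}
Let $E$ be a countably generated strongly full $W^*$-correspondence over a $W^*$-algebra with separable predual. Then $E$ is the multiplicity correspondence of a shift if and only if $E$ is directed and either is dephasing or has a sink of type {\rm I}.

If $E$ is directed and dephasing, then $\{u\in\cU(M)\colon\rho_u\text{ is a shift}\}$ is a dense $G_\delta$ set.
\end{thm}

\begin{proof}
``$\Longleftarrow$''. By Proposition \ref{sinkshift}, only the last statement has to be proved. For selfadjoint $\om$ with $\om(\U)=0$ and $\ve_0>0$, the set
\[
O(\om,\ve_0)=\bigl\{u\colon\norm{\om\circ\rho_u^n}<\ve_0\text{ for some }n\bigr\}
\]
is open. By \ref{tail}, the shifts form the intersection of countably many of these sets. By Baire's theorem it suffices to show that each is dense. The hypotheses are invariant under perturbation, so it suffices to approximate $\U$.

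Fix $0<\ve<\ve_0/2$, finitely many unit vectors $\xi\in H$, and $N$ with $\sqrt{2/N}<\ve$. Choose isometries $(r_j)_{j\in\Z}$ in $M$ with $\sum r_jr_j^*=\U$, and put $t=N^{-1/2}\sum_{j=1}^Nr_j$. This is an isometry. If unitaries $v$ tend strongly to $t$, then $v^*t$ tends strongly to $\U$. Replacing all $r_j$ with $v^*r_j$, we may therefore assume
\[
\norm{t\xi-\xi}<\ve,\qquad\norm{\rho(t)\xi-\xi}<\ve,\qquad\norm{\om-\om(t^*\bullet t)}<\ve.
\]
Take $w$ and $n$ from Corollary \ref{all}, with $\ve/N$ in place of $\ve$, and define the unitary
\[
u:=r_0w^*\rho(r_{-1})^*+\sum_{j\ne0}r_j\rho(r_{j-1})^*.
\]
Then $u\rho(t)-t=N^{-1/2}(r_{N+1}-r_1)$ has norm $\sqrt{2/N}$. So $\norm{u\xi-\xi}<3\ve$ for the given vectors.

For $i,j\ne0$ we have $r_i^*\rho_u(a)r_j=\rho(r_{i-1}^*ar_{j-1})$. There is an additional factor $w^*$ on the left if $i=0$, and an additional factor $w$ on the right if $j=0$. By iteration,
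\[
t^*\rho_u^n(a)t=\frac1N\sum_{i,j=1}^N\rho^i(w)^*\rho^n(r_{i-n}^*ar_{j-n})\rho^j(w).
\]
Hence $\norm{\om\circ\rho_u^n}<2\ve$, and $u\in O(\om,\ve_0)$.

``$\Longrightarrow$''. Let $\vt$ be a solution that is a shift on $A=\sB^a(F)$. Take normal states $\vp,\psi$ supported under nonzero central projections $p,q$. The states $\vp\circ\vt^n$ and $\psi\circ\vt^n$ are supported under $p^{(n)}$ and $q^{(n)}$, and their distance tends to $0$. So $E$ is directed.

Suppose $E$ is not dephasing. By Lemma \ref{count} we may take $M=A\mathbin{\bar\otimes}\sB(\ell^2)$ and $\rho=\vt\otimes\id$. Identify $A$ with $eMe$, where $e=\U\otimes e_{11}$. By Lemma \ref{delta}(i) and (ii), there is a state $\vp$ with $\delta(\vp)>\frac23$ that lives either on the semifinite part or on the type III part of $M$. We may assume that $\vp$ is supported under $e$. In the first case this is Lemma \ref{flat}. In the second case it holds because $e\sim\U$ on the type III part. For $u\in\cU(A)$ we get
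\[
\tfrac23<\delta(\vp)\le\lim_n\norm{\vp(u\vt^n(\bullet))}=|\vp(u)|.
\]
So $\vp(f)\notin[\frac16,\frac56]$ for all projections $f\in A$.

By normality and Zorn's lemma, choose $f$ minimal with $\vp(f)\ge\frac56$. Then $f$ is a minimal projection, since otherwise it would be the sum of two projections of value less than $\frac16$. It is also central. Otherwise a norm continuous path of projections would join it to a projection orthogonal to it, and $\vp$ would take the value $\frac12$ on that path. So $A$ has a normal character $\chi$. The characters $\chi\circ\vt^n$ satisfy $\norm{\chi\circ\vt^n-\chi\circ\vt^{n+1}}\to0$, so they are eventually constant. The support $p$ of the limit satisfies $Ap=\C p$ and $\vt(a)p=ap$. It is a sink of type I.
\end{proof}

\section{Lacunary states}\label{lac}

We now study what happens when $E$ is not dephasing. Let $T$ be the tail algebra of $\rho$, so that $M'\subset\rho^n(M)'\subset T'$. We may and do assume that $T$ is properly infinite. (With $r_j$ as above, perturb $\rho$ by $\sum r_j\rho(r_j)^*$. Then all $r_ir_j^*$ are fixed.)

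\begin{prop}\label{gap}
Suppose that, for every $R$, the supremum of $\delta$ over the $R$-lacunary normal states of $M$ is $1$. Then for every $R$ there are a nonzero projection $p\in M'$ and a faithful normal $R$-lacunary state on $Q=pT'p$ whose centralizer $P$ satisfies
\[
P\subset pM'p,\qquad\qquad P'\cap Q\subset P.
\]
If the states in the hypothesis can be taken with abelian support, then $P$ can be taken abelian.
\end{prop}

\begin{proof}
Fix $\ve>0$ with $16\,\ve\cosh(R/2)<1$. Take an $R_1$-lacunary state $\om_\xi|_M$ with $\delta(\om_\xi)>1-\ve_1$, where $R_1$ is large and $\ve_1$ is small. Let $p$ be the support of $\vp'=\om_\xi|_{M'}$. The modular operators of the two states are inverse to each other, so $\vp'$ is $R_1$-lacunary, too. Let $P\subset pM'p$ be its centralizer, $Z$ the center of $P$, and $\tau=\vp'|_P$. If $\om_\xi|_M$ has abelian support, then $P$ is abelian. Put $Q=pT'p$. We shall cut $p$ down several times by projections of $Z$.

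\emph{Step 1. For suitable $R_1$ and $\ve_1$, the normal states of $Q$ that extend $\tau$ form a set of diameter at most $\ve$.}
Let $\chi$ be such a state, and use \ref{spec} for $\vp'$. For $y\in X_k$, both $y^*y$ and $yy^*$ lie in $P$, and one of them has trace at most $e^{1-|k|}\norm y^2$. So $|\chi(y)|$ and $|\vp'(y)|$ are at most $e^{(1-|k|)/2}\norm y$. For $|k|<R_1$ the two states agree on $X_k$. Hence
\[
\norm{\chi|_{pM'p}-\vp'}\le2C_0\sum_{|k|\ge R_1}e^{(1-|k|)/2}.
\]
By \ref{pinf}, $\chi$ is induced by a vector $\eta\in pH$. By \eqref{bures}, for large $R_1$ this vector is as close as we like to $w\xi$ for some $w\in\cU(M)$, uniformly in $\chi$. By \ref{tail}, $\norm{\om_{w\xi,\xi}|_T}>1-\ve_1$. So there is a contraction $b\in T$ such that $\norm{w\xi-b\xi}$ and $\norm{b^*w\xi-\xi}$ are less than $\sqrt{2\ve_1}$. For $y\in T'$ we have
\[
\om_{w\xi}(y)-\om_\xi(y)=\AB{w\xi,y(w\xi-b\xi)}+\AB{b^*w\xi-\xi,y\xi}.
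\]
So $\chi$ is uniformly close to $\om_\xi|_Q$.

\emph{Step 2. We may assume that this remains true under every further cut, and then $P'\cap Q=Z$.}
For a projection $z\in Z$, let $D(z)$ be the diameter of the set of positive normal extensions of $\tau|_{Pz}$ to $zQz$. Then $D(\sum z_i)\ge\sum D(z_i)$ for orthogonal $z_i$. So a maximal orthogonal family with $D(z_i)>\ve\tau(z_i)$ has a nonzero complement. Cut down to that complement and normalize $\tau$. Now $D(z)\le\ve\tau(z)$ for all $z$.

Suppose $f\in P'\cap Q$ is a projection not in $Z$. The smallest projections of $Z$ above $f$ and above $p-f$ have a nonzero product $z$. Multiplication by $f$ and multiplication by $p-f$ are injective on $Pz$. So $\tau|_{Pz}$ has a normal extension supported under $fz$ and another supported under $z-fz$. This gives $D(z)=2\tau(z)$, which is impossible.

\emph{Step 3. We may assume that $\tau$ has a faithful normal extension $\psi$ to $Q$ with $P$ in its centralizer.}
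Represent some extension $\chi$ by its vector in the natural cone of $Q$. Conjugation by $u\in\cU(P)$ moves $\chi$ by at most $\ve$, so it moves that unit vector by at most $\sqrt\ve<1$. The element of minimal norm in the closed convex hull of the orbit is therefore nonzero and invariant. It defines a positive normal functional $\psi_0$ that is invariant under $\cU(P)$. The support of $\psi_0$ lies in $P'\cap Q=Z$, and $\psi_0|_P=\tau(h\,\bullet)$ with $h$ affiliated with $Z$. Cut down so that $h$ is bounded and invertible, and let $\psi$ be the normalization of $\psi_0(h^{-1}\bullet)$.

\emph{Step 4. The gap.}
Let $\zeta,J,\Delta$ be the cyclic vector and the modular objects of $(Q,\psi)$. Let $\Ex_P$ and $\Ex_Z$ be the $\psi$-preserving conditional expectations. Consider the separately normal bilinear form
\[
V(x,y)=\AB{J(x-\Ex_Px)\zeta,y\zeta}.
\]
If $x$ is a selfadjoint contraction with $\Ex_Px=0$, then $\psi+V(x,\bullet)=\AB{J(p+x)J\zeta,\bullet\,\zeta}$ is a state that extends $\tau$. So $\norm{V(x,\bullet)}\le\ve$. It follows that $\norm V\le4\ve$. By \ref{quoted}(e) there is a normal state $f$ such that
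\[
\AB{y\zeta,\Delta^{1/2}y\zeta}=V(y^*,y)\le8\ve f(y^*y+yy^*)\qquad(y\in\ker\Ex_P).
\]
The left side does not change when $y$ is replaced with $uyu^*$ for $u\in\cU(P)$. As $P'\cap Q=Z$, the mean ergodic theorem shows that $\Ex_Za$ lies in the $\sigma$-weakly closed convex hull of the elements $uau^*$. So we may replace $f$ with $f\circ\Ex_Z$. There is a nonzero projection $z\in Z$ such that $f\le\tau$ on $Zz$. For $y\in zQz\cap\ker\Ex_P$ we obtain
\[
\AB{y\zeta,\Delta^{1/2}y\zeta}\le8\ve\bigl(\norm{y\zeta}^2+\norm{\Delta^{1/2}y\zeta}^2\bigr).
\]
If $y$ has spectrum in $[-R,R]$, then the right side is at most $16\,\ve\cosh(R/2)$ times the left side, so $y=0$. Thus every element of $zQz$ with spectrum in $[-R,R]$ lies in $Pz$. Cut down to $z$.
\end{proof}

The next lemma uses an averaging argument familiar from intermediate subalgebras of crossed products.

\begin{lem}\label{galois}
Let $\psi$ be a faithful normal $R$-lacunary state on $Q$ whose centralizer $P$ satisfies $P'\cap Q\subset P$. Then every von Neumann algebra $C$ with $P\subset C\subset Q$ is invariant under $\sigma^\psi$.
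\end{lem}

\begin{proof}
Let $C_1\supset P$ be generated by the partial isometries in $\bigcup_kC\cap X_k$. Each such $v$ satisfies $\sigma_t^\psi(v)=vv^*\sigma_t^\psi(v)\in vP$. So $C_1$ is invariant, and there is a $\psi$-preserving conditional expectation $\Ex$ onto it. We show that every $c\in C\cap\ker\Ex$ is zero.

Let $v\in X_k$ be any partial isometry and put $e=v^*v$. For $u\in\cU(ePe)$ we have
\[
v\,u(v^*ce)u^*=(vuv^*)cu^*\in C\cap\ker\Ex.
\]
Averaging over $u$, we find $d\in(ePe)'\cap eQe\subset P$ with $vd\in C\cap\ker\Ex$ and $\psi(d)=\psi(v^*c)$. But $vd\in C\cap X_k\subset C_1$. So $d=0$ and $\psi(v^*c)=0$. The partial isometries of all the $X_k$ span a $\sigma$-weakly dense subspace of $Q$. Hence $c=0$.
\end{proof}

\section{Shifts: Algebras of type I and factors}\label{fac}

\begin{thm}\label{typeI}
If $\cB$ is of type {\rm I}, then $E$ comes from a shift if and only if $E$ is directed.
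\end{thm}

\begin{proof}
By Theorem \ref{main}, we have to find a sink when $E$ is directed and not dephasing. Apply Lemmata \ref{delta}(ii) and \ref{flat} with an abelian projection $e$. Then Proposition \ref{gap} applies and gives $p,Q,\psi$ with $P$ abelian. Choose $R$ there so that $\sum_{k\ge R}e^{1-k}<1$.

For $k\ge R$ let $v_k$ be a maximal partial isometry in $X_k$, and put $e_k=v_kv_k^*$. Let $y\in X_k$. By maximality, $(p-e_k)y(p-v_k^*v_k)=0$. Since $yv_k^*\in P$ commutes with $e_k$, also $(p-e_k)yv_k^*v_k=0$. So $(p-e_k)X_k=0$.

As $\psi(e_k)\le e^{1-k}$, the projection $q=p-\bigvee_{k\ge R}e_k\in P$ is nonzero. We have $qX_kq=0$ for $|k|\ge R$, so $qT'q=Pq=qM'q$. Taking commutants gives $Tq=Mq$. So $Tz=Mz$ for the central support $z$ of $q$ in $M'$, and Lemma \ref{sink} provides the sink.
\end{proof}

For the rest of this section $\cB$ is a factor. Then $E$ is directed and $\rho$ is injective. Moreover, $E$ is a Morita equivalence if and only if $\rho$ is surjective.

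\begin{defi}
$E$ is a \hl{smooth covering} if $\rho$ extends to an endomorphism $\wt\rho$ of the core $\wt M$ that commutes with $\theta$, and if there is a nonzero central projection $z\in\wt M$ with
\[
\wt\rho^{\,n}(\wt M)z=\wt Mz\qquad\text{for all }n.
\]
\end{defi}

The translates $\theta_s(z)$ have supremum $\U$. So $\wt M$ is generated by $\wt\rho(\wt M)$ and the center, and $\wt\rho$ maps the center into itself. Thus $\wt\rho$ induces a map of the flow of weights, and $z$ is a set on which all iterates of this map are injective. For extensions of endomorphisms to the core see Izumi \cite{Izu03}.

\begin{thm}\label{factor}
Let $\cB$ be a factor. Then $E$ fails to be dephasing if and only if it is a smooth covering. Unless $\cB$ is of type {\rm III}$_0$, this happens if and only if $E$ is a Morita equivalence.
\end{thm}

\begin{proof}
Automorphisms extend to the core, so Morita equivalences are smooth coverings. The following four statements give the rest.

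\emph{(1) A smooth covering is not dephasing.}
By Theorem \ref{main} and invariance under perturbation, it suffices to show that $\rho$ is not a shift. The kernel of $\wt\rho$ is $\theta$-invariant, hence zero. Put $\wt N_n=\wt\rho^{\,n}(\wt M)$, with the trace $\tau_n=\tau\circ\wt\rho^{\,-n}$, and put $\wt T=\bigcap_n\wt N_n$. Then $\wt T^\theta=T$.

Let $\mathcal Z$ be the set of central projections $z$ of $\wt M$ with $\wt N_nz=\wt Mz$ for all $n$. It is hereditary and $\theta$-invariant, and its supremum is $\U$. For $z\in\mathcal Z$ let $c_n(z)$ be the smallest projection of $\wt N_n$ above $z$. It is central in $\wt N_n$, and $a\mapsto az$ is an isomorphism $\wt N_nc_n(z)\to\wt Mz$. So there is a unique positive nonsingular $h_{n,z}$ affiliated with the center of $\wt Mz$ such that
\[
\tau_n(ac_n(z))=\tau(h_{n,z}az)\qquad(a\in\wt N_n^+).
\]
These densities are compatible with passing to central subprojections of $z$, and $\theta_s(h_{n,z})=h_{n,\theta_s(z)}$. So they patch together to a $\theta$-invariant density, which is a scalar. Consequently,
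\[
\tau(ac_n(z')z)=\tau(ac_n(z)z')\qquad(z,z'\in\mathcal Z,\ a\in\wt T^+).
\]
The $c_n(z)$ increase to a central projection $c(z)$ of $\wt T$. The map $a\mapsto az$ is injective on $\wt Tc(z)$, and by weak compactness its range is $\wt Mz$. Letting $n\to\infty$, we see that the traces $\tau(\bullet\,z)$ on the summands $\wt Tc(z)$ agree on overlaps. They define a faithful normal semifinite trace on $\wt T$, which $\theta_s$ scales by $e^{-s}$. Since $\wt Tz=\wt Mz$ is noncommutative, \ref{quoted}(d) shows that $T\ne\C\U$.

\emph{(2) In type {\rm III}$_\lambda$ with $\lambda>0$, if $E$ is not dephasing, then $\rho$ is surjective.}
We claim that $\delta(\vp)=1$ for some normal state. For $\lambda=1$ this follows from Lemma \ref{delta}(ii) and \ref{quoted}(b). For $\lambda<1$, the supremum of $\delta$ over the flat states is $1$. The equivalence class of $\Phi_p$ depends only on $\Phi(p)$ modulo $\lambda^\Z$, and $\delta(\Phi_p)$ is a continuous function of $\Phi(p)$. So the supremum is attained.

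Passing to an equivalent state, we may assume that $\vp=\om_\xi$ is faithful. For $v\in\cU(M)$ we have $\norm{\om_{v\xi,\xi}\circ\rho}=1$. So $b\xi=v\xi$ for a contraction $b\in\rho(M)$, and $v=b$.

\emph{(3) If $M$ is semifinite or of type {\rm III}$_0$ and $E$ is not dephasing, then $E$ is a smooth covering.}
Flat states are $R$-lacunary if $\Phi$ is a trace, or if $\Phi$ is chosen for $R$ as in \ref{quoted}(a). By Lemmata \ref{delta}(ii) and \ref{flat}, Proposition \ref{gap} applies. Let $p,Q,\psi,P$ be as there, and identify $M$ with $Mp$ on $pH$. The commutant of $N_n=\rho^n(M)$ on $pH$ is an algebra $Q_n$ with $P\subset Q_0\subset Q_n\subset Q$.

Let $D_t$ implement $\sigma^\psi_t$ on $pH$. By Lemma \ref{galois}, it implements a modular group of every $Q_n$. By \ref{quoted}(c), $D_{-t}$ implements a modular group of every $N_n$. Let $m_t$ be multiplication by $s\mapsto e^{ist}$ on $L^2(\R)$, and put $\lambda_t=D_{-t}\otimes m_t$. Then
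\[
\wt N_n:=(N_n\otimes\U)\vee\{\lambda_t\colon t\in\R\}\subset\wt N_0=\wt M
\]
is the core of $N_n$, and its dual action is the restriction of $\theta$. The isomorphism $\rho\colon M\to N_1$ extends to a $\theta$-equivariant isomorphism $\wt\rho\colon\wt M\to\wt N_1$.

We check that $\wt\rho^{\,n}(\wt M)=\wt N_n$. Both $\wt\rho^{\,n}(\lambda_t)$ and $\lambda_t$ implement modular groups of $N_n$. By Connes' cocycle theorem there is $w_t\in\cU(N_n)$ such that $\lambda_t^*w_t\wt\rho^{\,n}(\lambda_t)$ commutes with $N_n$. This element is fixed by $\theta$, so it lies in $N_n'\cap M$. That algebra is $\C\U$ by Lemma \ref{delta}(iii), and the equality follows.

Let $q=\U\otimes1_{[0,1]}\in\wt M'$ and let $x\in q\wt N_n'q$. Then $x\in Q_n\mathbin{\bar\otimes}\sB(L^2[0,1])$ and
\[
(\sigma^\psi_t\otimes\id)(x)=(\id\otimes\Ad m_t)(x).
\]
So all slices $(\id\otimes\om)(x)$ have spectrum in $[-1,1]$ and lie in $P\subset Q_0$. Hence $x\in\wt M'$. This shows $\wt N_nq=\wt Mq$ for all $n$, and the central support $z$ of $q$ in $\wt M'$ is as required.

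\emph{(4) If $M$ is semifinite and $E$ is a smooth covering, then $\rho$ is surjective.}
The center of $\wt M$ is $L^\infty(\R)$ with the translation flow. The equivariant map $\wt\rho$ sends each character of $\R$ to a multiple of itself, so its range contains the center. Then $\wt\rho$ is bijective, and so is its restriction $\rho$ to the fixed points.
\end{proof}

\begin{cor}\label{factorcor}
Let $\cB$ be a factor not of type {\rm I}. Then $E$ comes from a shift if and only if $E$ is not a smooth covering. If $\cB$ is not of type {\rm III}$_0$ either, then $E$ comes from a shift if and only if $E$ is not a Morita equivalence.
\end{cor}

\section{Shifts: Finite factors}\label{fin}

For a II$_1$ factor $\cB$, the shifts found so far act on a II$_\infty$ factor. If we start with an endomorphism of a II$_1$ factor, a different argument avoids the amplification and even gives density in norm.

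\begin{thm}\label{finite}
Let $\rho$ be a nonsurjective endomorphism of a {\rm II}$_1$ factor $A$. Then $\{u\in\cU(A)\colon\rho_u\text{ is a shift}\}$ is a $G_\delta$ set that is dense in the norm topology.
\end{thm}

\begin{proof}
Let $L_u$ be the adjoint of the isometry $\rho_u$ of $L^2(A)$. For $x\in L^2(A)$, the number $f_x(u)=\inf_n\norm{L_u^nx}_2$ is the norm of the expectation of $x$ onto the tail algebra of $\rho_u$. It is upper semicontinuous in $u$ and $1$-Lipschitz in $x$. So the shifts form a $G_\delta$ set. By Baire's theorem, there is a norm dense set of points at which all $f_x$ are norm continuous. We show that every such point gives a shift. We may assume that the point is $\U$.

Let $\Ex$ be the trace preserving expectation onto $N=\rho(A)$. Suppose $x$ is in the tail algebra, has trace $0$, and $\norm x_2=1$. Then $f_x(\U)=1$. Put $x_n=\rho^{-n}(x)\in N$. We claim that there is $c>0$ such that for every $K$ there is a selfadjoint contraction $h\in\ker\Ex$ with
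\begin{equation}\label{comm}
\sum_{0\le n<K}\norm{[h,x_n]}_2^2\ge c^2K.
\end{equation}
Take a nonzero $g\in\ker\Ex$. Dixmier's theorem in $N$, applied to $\Ex(gg^*)$, gives $g_1,\dots,g_r\in\ker\Ex$ with $\sum\Ex(g_ig_i^*)\ge\U$. As $N$ is a factor, $0$ lies in the closed convex hull of the vectors $(bx_nb^*)_{n<K}\in L^2(N)^K$, $b\in\cU(N)$. So for some $b$,
\[
K\le\sum_{n}\norm{[b,x_n]}_2^2\le\sum_{n,i}\norm{[b,x_n]g_i}_2^2\le2\sum_{n,i}\bigl(\norm{[bg_i,x_n]}_2^2+\norm{[g_i,x_n]}_2^2\bigr).
\]
Let $h$ be the real or imaginary part of a suitable $g_i$ or $bg_i$, divided by $\max_i\norm{g_i}$. This proves \eqref{comm} with $1/c=4\sqrt r\max_i\norm{g_i}$.

Put $\ve=c/(8\sqrt K)$ and $w=e^{i\ve h}$. We have $L_wy=\rho^{-1}\Ex(w^*yw)$. With $Dy=(\id-\Ex)(w^*yw)$, it follows that
\begin{equation}\label{loss}
\sum_{n<K}\norm{DL_w^ny}_2^2=\norm y_2^2-\norm{L_w^Ky}_2^2.
\end{equation}
Further, $\norm{w^*x_nw-x_n+i\ve[h,x_n]}_2\le2\ve^2$ and $\Ex[h,x_n]=0$. So both $z_n:=L_wx_n-x_{n+1}$ and $Dx_n+i\ve[h,x_n]$ have norm at most $2\ve^2$. Now $L_w^nx=x_n+\sum_{m<n}L_w^{n-1-m}z_m$. By Minkowski's inequality, \eqref{comm}, and \eqref{loss} for $x$ and for each $z_m$,
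\[
\bigl(1-\norm{L_w^Kx}_2^2\bigr)^{1/2}\ge\Bigl(\sum_{n<K}\norm{Dx_n}_2^2\Bigr)^{1/2}-\sum_{m<K}\norm{z_m}_2\ge c\ve\sqrt K-4K\ve^2=\frac{c^2}{16}.
\]
So $f_x(w)^2\le1-c^4/256$, while $\norm{w-\U}\to0$ as $K\to\infty$. This contradicts continuity at $\U$.
\end{proof}

\begin{cor}\label{pert}
Let $A$ be a factor with separable predual that is not of type {\rm III}$_0$, and let $\rho$ be a nonsurjective unital normal endomorphism of $A$. Then $\Ad u\circ\rho$ is a shift for all $u$ in a dense $G_\delta$ subset of $\cU(A)$. In particular, every proper subfactor of $A$ that is isomorphic to $A$ is the range of a shift.
\end{cor}

\begin{proof}
Matrix algebras have no such $\rho$. For type II$_1$ use Theorem \ref{finite}, and for infinite factors use Theorems \ref{factor} and \ref{main}. Finally, $\rho\circ\Ad u$ is conjugate to $\rho_u$ and has range $\rho(A)$.
\end{proof}

\section{Representations}\label{rep}

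Let $\cB$ act on a separable Hilbert space $G$, and let $E$ now be a countably generated \emph{faithful} $W^*$-correspondence over $\cB$. Its commutant $E'$ is a countably generated strongly full correspondence over $\cB'$; see \cite[Section 9]{Ske09}. A \hl{representation} of $E$ on $K$ consists of a normal unital representation $\pi$ of $\cB$ and a bimodule map $\eta\colon E\to\sB(K)$ with $\eta(x)^*\eta(y)=\pi(\AB{x,y})$. It is \hl{nondegenerate} if $\eta(E)K$ is total. Let $\eta_n$ be the induced representation of $E^{\odot n}$. The \hl{gauge invariant part} is the von Neumann algebra generated by all $\eta_n(x)\eta_n(y)^*$. For a nondegenerate representation it contains $\pi(\cB)$.

\begin{thm}
$E$ has a faithful normal nondegenerate representation with irreducible gauge invariant part if and only if $E'$ is directed and either is dephasing or has a sink of type {\rm I}. This holds, in particular, if $\cB$ is a factor not of type {\rm III}$_0$ and $E$ is not a Morita equivalence.
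\end{thm}

\begin{proof}
By \cite[Theorem 9.5]{Ske09} and its proof, the faithful normal nondegenerate representations of $E$ correspond to the solutions $\vt$ for $E'$. Here $\vt$ acts on $\pi(\cB)'$ and is determined by $\vt(a)\eta(x)=\eta(x)a$. Identify $K$ with $E^{\odot n}\odot K$ by means of $\eta_n$. Then the operators $\eta_n(x)\eta_n(y)^*$ generate $\sB^a(E^{\odot n})\odot\id$, whose commutant is $\id\odot\,\pi(\cB)'=\vt^n(\pi(\cB)')$. So the commutant of the gauge invariant part is the tail algebra of $\vt$, and Theorem \ref{main} applies.

For a factor, $\cB$ and $\cB'$ are of type III$_0$ simultaneously. Also, $E$ and $E'$ are Morita equivalences simultaneously, namely when the actions of $\cB$ and $\cB'$ on $E\odot G$ are each other's commutants. Now use Theorem \ref{factor}.
\end{proof}

\section{Examples}\label{exs}

\begin{ex}
Let $\cB$ be a direct sum of type I factors, with minimal central projections $p_v$. Draw an edge from $v$ to $w$ if $p_vEp_w\ne0$. By Theorem \ref{typeI}, a strongly full $E$ comes from a shift if and only if any two vertices can be reached from a common vertex by paths of equal length. Skeide's \cite[Example 10.1]{Ske09} is a cycle of length two and does not come from a shift. His \cite[Example 10.2]{Ske09} is a ray with a loop at its origin, and it does.
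\end{ex}

\begin{ex}\label{IIIzero}
We construct an injective factor of type III$_0$ with an endomorphism of index $2$ whose correspondence does not come from any shift.

Let $L$ be the group of affine maps $x\mapsto2^kx+d$ with $k\in\Z$ and $d\in\Z[\frac12]$. Let $\Lambda$ be the subgroup of integer translations, and let $s(x)=x/2$. Then $s^{-1}\Lambda s$ has index $2$ in $\Lambda$.

We need an ergodic cocycle with values in $L$. Such cocycles are well known \cite{GS85}, and here is one. The group $L\times\Z$ is amenable. By \cite{OW80}, the orbits of its free Bernoulli action on a probability space $W$ are those of a single transformation $S_0$. Write $S_0w=(c(w),m(w))w$. The orbit of $(w,g)\in W\times L$ under $(w,g)\mapsto(S_0w,c(w)g)$ consists of all points $((l,m)w,lg)$. Since $\Z$ acts ergodically on $W$, an invariant function depends only on $g$, and then it is constant. Hence
\[
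S(w,g\Lambda)=(S_0w,c(w)g\Lambda)
\]
is an ergodic measure preserving transformation of $X=W\times L/\Lambda$. It commutes with the nonsingular two-to-one surjection $\pi(w,g\Lambda)=(w,gs\Lambda)$. All iterates of $\pi$ are injective on $Y=W\times\{\Lambda\}$.

Let $\alpha$ be an automorphism of the hyperfinite II$_\infty$ factor $N$ that scales the trace by $\frac12$. Put
\[
C=L^\infty(X)\mathbin{\bar\otimes}N,\qquad\qquad M=C\rtimes_{S\otimes\alpha}\Z,
\]
with canonical unitary $U$. The nonzero powers of $\alpha$ are outer, so $N'\cap M=L^\infty(X)$. By ergodicity, only scalars commute with both $N$ and $U$. So $M$ is a properly infinite injective factor. Define $\rho$ by $\rho(f)=f\circ\pi$ on $L^\infty(X)$, and let it fix $N$ and $U$. Its range is the fixed point algebra of the involution that exchanges the two points in each fiber of $\pi$. That involution fixes $N$ and $U$, so it is outer, and $\rho(M)$ has index $2$.

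The modular group of the dual weight fixes $C$ and multiplies $U$ by $2^{\pm it}$, so it commutes with $\rho$. Thus $\rho$ extends to a $\theta$-equivariant endomorphism $\wt\rho$ of the core that fixes the canonical unitary group. Let $q$ be the spectral projection of the generator of that group for $[0,\log2)$. The projections $U^kqU^{-k}$ form a partition of $\U$, and $\wt\rho$ fixes $q$ and $U$. This identifies
\[
\wt M=C\mathbin{\bar\otimes}L^\infty[0,\log2)\mathbin{\bar\otimes}\sB(\ell^2\Z),\qquad\qquad\wt\rho=\rho|_C\otimes\id\otimes\id.
\]
The central projection $z=1_Y\otimes\U$ satisfies $\wt\rho^{\,n}(\wt M)z=\wt Mz$ for all $n$. So ${}_\rho M$ is a smooth covering but not a Morita equivalence. By Theorem \ref{factor}, $M$ is of type III$_0$. By Corollary \ref{factorcor}, ${}_\rho M$ does not come from a shift on any module.
\end{ex}

\begin{ex}\label{nonsep}
Separability cannot be dropped. The argument is the one used for automorphisms in \cite[Section 3]{MV24}. Let $\cB$ be the tracial tensor product of uncountably many copies of $M_2(\C)$, and let $E=\cB\oplus\cB$. It is directed, and it is dephasing as in Lemma \ref{delta}(iii). The proof of Lemma \ref{count} needs only a faithful normal state on $\cB$. So a shift would live on a module $F=p\cB^\infty$ and have the form $\vt(a)=v(a\oplus a)v^*$ for a unitary $v\colon F\oplus F\to F$. The matrix entries of $p$ and $v$ involve only countably many tensor factors. Any other tensor factor acts on $F$ by left multiplication and is fixed by $\vt$. So $\vt$ is not a shift.
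\end{ex}

\end{document}
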